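\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ipos}[theorem]{Hypotheses}
\newtheorem{ipo}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\CC}{{\mathscr C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Sharp growth conditions for hypoelliptic operators]{Sharp growth conditions in the Schauder theory of hypoelliptic operators with unbounded coefficients in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degenerate Ornstein--Uhlenbeck operators with a variable diffusion matrix $Q$ and an additional drift $F$, both possibly unbounded. Let $\nu$ be the least eigenvalue of $Q$. We prove elliptic and parabolic Schauder estimates, with data in the natural anisotropic H\"older spaces, under the conditions $|DQ|\le K\nu^{3/4}$ and $|DF|\le K\nu^{1/2}$. No further derivatives and no bound on the ratio of the eigenvalues of $Q$ are required. The coefficients may be measurable in time and may be perturbed by H\"older continuous terms. Both growth conditions are optimal: the estimates fail, already in $\R^2$, if $K$ is replaced in either of them by any function of $\nu$ that tends to infinity.
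\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $x\in\R^N$ as $(x_0,\ldots,x_r)$, where $r\ge1$ and $x_j\in\R^{p_j}$, and let $D_j$ be the gradient with respect to $x_j$. This paper deals with the operator
\begin{equation}\label{oper}
\A u=\Tr(QD_0^2u)+\langle Bx,Du\rangle+\langle F,D_0u\rangle .
\end{equation}
Here $Q$ is a positive definite $p_0\times p_0$ matrix, whose least eigenvalue is denoted by $\nu$, and $B$ is a constant matrix satisfying the Kalman rank condition. We are interested in the regularity of the solutions to the equation
\begin{equation}\label{ell}
\lambda u-\A u=f\quad\text{in }\R^N,\qquad\lambda>0,
\end{equation}
and to the Cauchy problem
\begin{equation}\label{par}
D_tu=\A u+g\quad\text{in }]0,T[\times\R^N,\qquad u(0,\cdot)=f .
\end{equation}
The appropriate spaces are the anisotropic H\"older spaces $\CC^\beta(\R^N)$, whose elements have regularity $\beta/(2j+1)$ in $x_j$. For $F=0$ and constant $Q$, Lunardi \cite{Lu} proved that the solution of \eqref{ell} is in $\CC^{2+\theta}$ when $f\in\CC^\theta$, $0<\theta<1$, together with the parabolic counterpart.

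For \emph{bounded} $Q$ the theory is by now well developed. We mention \cite{DFP,Pr}, the results for coefficients measurable in time in \cite{BB,DY}, and the paper by Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM}, which also allows nonlinear H\"older drifts. Dong and Wang \cite{DW} have shown that the regularity of the data in the degenerate variables cannot be dispensed with. When $Q$ does not depend on $x$, the constants are independent of the upper bound of $Q$, by the results of Krylov and Priola \cite{KP} and of Marino, Menozzi and Priola \cite{MMP}.

Much less is known when $Q$ is \emph{unbounded} in $x$. The case $r=1$ is due to Lorenzi \cite{Lo1,Lo2}. The most general result we know of is that of Farkas and Lorenzi \cite[Theorems 5.1 and 5.2]{FL}. They assume that $Q$ and $F$ have $m$ derivatives, $m$ being the least common multiple of $1,3,\ldots,2r+1$, and that these derivatives, as well as $F$, are $O(\nu^{1/2})$. They obtain solutions in $\CC^{2+\theta}$ for data in the smaller, isotropic spaces $C^\theta_b$ and $C_b^{2+\theta}$. In the non-degenerate theory, on the other hand, $DQ$ may grow like $\nu$ (see \cite{BL}).

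Here we determine the exact growth that is admissible in the degenerate case. In Theorems \ref{main1} and \ref{main2} we prove the Schauder estimates, with \emph{anisotropic} data, under the conditions
\begin{equation}\label{growth}
|DQ|\le K\nu^{3/4},\qquad |DF|\le K\nu^{1/2}.
\end{equation}
Only first-order derivatives are involved, whatever $r$ is. The coefficients may be measurable in time, and anisotropic H\"older perturbations may be added to them. In Theorem \ref{sharp} we show that neither bound in \eqref{growth} can be relaxed, not even by a factor that diverges arbitrarily slowly with $\nu$. In particular, the estimates hold for all operators with $|DQ|\le K\nu^\gamma$ and $F=0$ if and only if $\gamma\le3/4$. Our theorems contain the Schauder estimates of \cite{FL}. They also contain those of \cite{CHM} when the drift of $x_1,\ldots,x_r$ is linear and autonomous. We do not treat nonlinear drifts in these variables.

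As in \cite{FL,Lo1}, the estimates rest on Bernstein's method. The critical growth $\nu^{3/4}$ calls for a Bernstein function with a weight of size $\nu^{1/2}$. However, $\nu$ itself cannot serve as a weight, since it may oscillate arbitrarily fast in time, along the drift, and along the diffusion in the directions where $Q$ is much larger than $\nu$. We therefore separate from $Q$ an isotropic part of size $\nu$ and condition on the noise generated by the remainder. The weight is then obtained from a stochastic Riccati equation.

Several tools come from elsewhere. The conditioning relies on the method of stochastic characteristics \cite{KR,Ku}, and randomizing part of the diffusion is also the idea behind \cite{KP,MMP}. Derivatives in the degenerate directions are reached by solving a control problem, as in Bismut-type formulas \cite{WZ}. The passage from gradient estimates to H\"older estimates is a form of the interpolation argument of \cite{Lu}. The regularity in $x_0$ follows from a variant of the frequency localized maximum principle of \cite{WaZh}.

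Section \ref{sec2} contains the hypotheses and the function spaces. In Section \ref{sec3} we prove gradient estimates for operators with smooth and bounded coefficients, with constants that depend on them only through \eqref{growth}. The Schauder estimates are stated and proved in Section \ref{sec4}, and the counterexamples are given in Section \ref{sec5}. Some auxiliary results are proved in Appendix \ref{app}.

\section{Main assumptions and preliminaries}\label{sec2}

\subsection{Hypotheses}
We fix $\theta\in]0,1[$ and $T>0$, and we set $d(x,y)=\sum_{j=0}^r|x_j-y_j|^{1/(2j+1)}$. The coefficients $Q$ and $F$ may depend on $(t,x)\in[0,T]\times\R^N$.

\begin{ipos}\label{H}
\begin{enumerate}[\rm(i)]
\item $B$ consists of $p_i\times p_j$ blocks $B_{ij}$ $(i,j=0,\ldots,r)$, with $B_{ij}=0$ if $i>j+1$ and $\operatorname{rank}B_{j+1,j}=p_{j+1}$ for $j<r$.
\item $Q$ is symmetric and $\nu(t,x):=\lambda_{\min}(Q(t,x))\ge\nu_0>0$.
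\item $Q=Q'+Q''$ and $F=F'+F''$, where the four summands are Borel and locally bounded in $[0,T]\times\R^N$, and $Q',Q''$ are symmetric. For every $t$, the functions $Q'(t,\cdot)$ and $F'(t,\cdot)$ are locally Lipschitz continuous, with
\[
|DQ'|\le K\nu^{3/4},\qquad|DF'|\le K\nu^{1/2}\qquad\text{a.e. in }\R^N,
\]
and, whenever $d(x,y)\le1$,
\[
|Q''(t,x)-Q''(t,y)|+|F''(t,x)-F''(t,y)|\le Kd(x,y)^\theta .
\]
\end{enumerate}
\end{ipos}

The next assumption is needed only for uniqueness.

\begin{ipo}\label{Ly}
There exist $c>0$ and a positive function $V\in C^2(\R^N)$, diverging as $|x|\to+\infty$, such that $\A V\le cV$ in $[0,T]\times\R^N$.
\end{ipo}

\begin{rem}
Hypothesis \ref{Ly} holds, with $V=1+|x|^2$, if $\Tr Q+\langle F,x_0\rangle\le C(1+|x|^2)$. Hence the operators of \cite{FL} satisfy all our assumptions, with $Q''=0$ and $F''=0$.
\end{rem}

\subsection{General notation}
We write $\partial_l$ $(l=1,\ldots,N)$ for the partial derivatives, $D$ for the full spatial gradient and $\Delta_j$ for the Laplacian in $x_j$. The anisotropic dilations are $\delta_\ve x=(\ve x_0,\ve^3x_1,\ldots,\ve^{2r+1}x_r)$. We often write $u(t)$ for $u(t,\cdot)$.

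\begin{definition}
A \emph{solution} to \eqref{par} is a function $u\in C_b([0,T]\times\R^N)$ such that $D_0u$ and $D^2_0u$ exist and are continuous, $u(0)=f$, and the equation holds in the sense of distributions. Solutions to \eqref{ell} are defined in the same way.
\end{definition}

\subsection{H\"older spaces}
For $\beta\in\{\theta,2+\theta\}$, the space $\CC^\beta(\R^N)$ consists of the functions $\psi$ such that
\[
\|\psi\|_\beta:=\sum_{j=0}^r\ \sup_{x_i,\ i\ne j}\|\psi(x_0,\ldots,x_{j-1},\cdot,x_{j+1},\ldots,x_r)\|_{C_b^{\beta/(2j+1)}(\R^{p_j})}<+\infty .
\]
For $j\ge1$ we denote by $[\psi]_j$ the H\"older seminorm of $\psi$ in $x_j$ with exponent $(2+\theta)/(2j+1)<1$, taken uniformly in the other variables. The usual interpolation inequalities, applied in each block, give for every $\eta>0$
\begin{equation}\label{interp}
\|\psi\|_\theta+\|D_0\psi\|_\infty+\|D_0^2\psi\|_\infty\le\eta\|\psi\|_{2+\theta}+C_\eta\|\psi\|_\infty .
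\end{equation}
Let $\Gamma_s(x)$ be the product over $j$ of the heat kernels of $\R^{p_j}$ at time $s^{2j+1}$. The following facts are standard, and a proof is included in Appendix \ref{app}.

\begin{lemma}\label{spaces}
\begin{enumerate}[\rm(i)]
\item There exist convolution operators $S_k$ $(k\ge1)$, with kernels in $C^\infty_c(\R^N)$, such that for $\beta\in\{\theta,2+\theta\}$ and $\psi\in\CC^\beta(\R^N)$ we have $\psi=\sum_kS_k\psi$ and
\[
\|S_k\psi\|_\infty+\sum_{j=0}^r2^{-k(2j+1)}\|D_jS_k\psi\|_\infty\le C2^{-k\beta}\|\psi\|_\beta .
\]
\item On $C^\infty_b(\R^N)$ the norm $\|\psi\|_{2+\theta}$ is equivalent to
\[
\|\psi\|_\infty+\sum_{j=1}^r[\psi]_j+\sup_{0<s\le1}s^{\frac{1-\theta}2}\|D_0^3\Gamma_s*\psi\|_\infty ,
\]
and $\|D_0\psi\|_\theta+\|D_0^2\psi\|_\theta\le C\|\psi\|_{2+\theta}$.
\end{enumerate}
\end{lemma}

\section{Uniform estimates for the approximating evolution operators}\label{sec3}

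We begin with a maximum principle, whose proof is deferred to Appendix \ref{app}.

\begin{prop}\label{max}
Let $Q\ge0$ and $F$ be Borel and locally bounded.
\begin{enumerate}[\rm(i)]
\item Let $w$, $D_0w$, $D_0^2w$ be continuous in $[0,T]\times\R^N$, and let $\Omega$ be a ball. If $D_tw-\A w\le0$ in $]0,T[\times\Omega$ in the sense of distributions, then $w$ attains its maximum over $[0,T]\times\overline\Omega$ at a point where $t=0$ or $x\in\partial\Omega$.
\item Assume Hypothesis \ref{Ly}, and let $g$ be bounded, Borel and continuous in $x$. Then any solution to \eqref{par} satisfies $\|u(t)\|_\infty\le\|f\|_\infty+\int_0^t\|g(s)\|_\infty ds$. If the coefficients do not depend on $t$ and $f\in C_b(\R^N)$, any solution to \eqref{ell} satisfies $\lambda\|u\|_\infty\le\|f\|_\infty$.
\end{enumerate}
\end{prop}

We call $\A$ \emph{regular} if $Q,F\in C^\infty_b(\R^{1+N})$ and $\inf\nu>0$. Let $\mathscr R$ be the class of functions on $[0,T]\times\R^N$ whose spatial derivatives of all orders $\ge0$ are bounded and continuous. It is classical (see, e.g., \cite{Ku}) that a regular operator generates an evolution operator $G(t,s)$, given by integration against probability measures. For $f\in C_b^\infty(\R^N)$ and $g\in\mathscr R$, the solution to \eqref{par} is
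\begin{equation}\label{duh}
u(t)=G(t,0)f+\int_0^tG(t,s)g(s)\,ds .
\end{equation}
It belongs to $\mathscr R$ and is continuously differentiable in $t$.

The change of variables $(t,x)\mapsto(s+\ve^2t,\delta_\ve x)$ transforms $\A$ into the operator with coefficients
\begin{equation}\label{scal}
Q(s+\ve^2t,\delta_\ve x),\qquad\ve F(s+\ve^2t,\delta_\ve x),\qquad B^\ve_{ij}=\ve^{2(j-i+1)}B_{ij}\quad(i\le j+1).
\end{equation}
The matrices $B^\ve$, $\ve\in[0,1]$, form a compact set, and each of them satisfies Hypothesis \ref{H}(i). Given $\kappa\in]0,1]$, we say that a regular operator is \emph{$\kappa$-normalized} if its drift matrix belongs to this set and
\[
\nu\ge2p_0,\qquad|DQ|\le\kappa\nu^{3/4},\qquad|DF|\le\kappa\nu^{1/2}.
\]
This class is invariant under \eqref{scal} for $0<\ve\le1$. When dealing with such an operator we denote its drift matrix again by $B$. The letter $C$ then stands for constants that depend only on the original matrix $B$, on $p_0,\ldots,p_r$ and on $\theta$.

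The main result of this section is the following.

\begin{theorem}\label{grad}
There exists $\kappa_0>0$, depending only on $B$ and $p_0,\ldots,p_r$, with the following property. If $\A$ is $\kappa_0$-normalized, $f\in C^\infty_b(\R^N)$, $\ve>0$, $s\le t$ and $\ve^2+t-s\le1$, then
\begin{equation}\label{gradest}
\sum_{j=0}^r(\ve^2+t-s)^{j+\frac12}\|D_jG(t,s)f\|_\infty\le C\Big(\|f\|_\infty+\sum_{j=0}^r\ve^{2j+1}\|D_jf\|_\infty\Big).
\end{equation}
\end{theorem}

The proof needs some preparation. For a $\kappa$-normalized operator we set
\[
\mu=(2\Tr Q^{-1})^{-1},\qquad\sigma=(Q-\mu I)^{1/2}.
\]
These functions belong to $C_b^\infty$, and $1\le\nu/(2p_0)\le\mu\le\nu/2$. Since $\partial_l\mu=2\mu^2\Tr(Q^{-2}\partial_lQ)$, we have $|D\mu|\le C|DQ|$. At a given point, choose an orthonormal basis of eigenvectors of $\sigma$, with eigenvalues $s_i\ge\sqrt\mu$. In this basis $(\partial_l\sigma)_{ik}=(\partial_l(Q-\mu I))_{ik}/(s_i+s_k)$. Therefore
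\begin{equation}\label{coef}
|DQ|+|D\mu|+|\sigma\partial_l\sigma|\le C\kappa\mu^{3/4},\qquad|\partial_l\sigma|\le C\kappa\mu^{1/4},\qquad|DF|\le C\kappa\mu^{1/2}.
\end{equation}

Let $W$ be a Brownian motion in $\R^{p_0}$. Let $\mathscr S$ be the class of random fields $Y(t,x)$, $t\in[0,1]$, that are progressively measurable with respect to the filtration of $W$, smooth in $x$, and such that $\sup_{t,x}\E|D^\alpha Y|^q<+\infty$ for all $\alpha$ and $q\ge1$. The next lemma is purely qualitative and is proved in Appendix \ref{app}.

\begin{lemma}\label{spde}
For any $f\in C^\infty_b(\R^N)$ there exist $v,\rho\in\mathscr S$ such that
\begin{align}
dv&=\A v\,dt+\sqrt2\langle\sigma D_0v,dW\rangle,&v(0)&=f,\label{v}\\
d\rho&=(\A\rho+\mu\rho^{-1}-\rho^3)\,dt+\sqrt2\langle\sigma D_0\rho,dW\rangle,&\rho(0)&=1.\label{rho}
\end{align}
Moreover, $1\le\rho\le\sup\mu^{1/4}$ and $\E v(t)=G(t,0)f$.
\end{lemma}

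The function $\rho$ is a substitute for $\mu^{1/4}$. Up to the diffusion terms and a constant factor, $\rho^2$ solves the Riccati equation $y'=\mu-y^2$. We can now prove the key estimate.

\begin{prop}\label{key}
If $\kappa$ is small enough, $\A$ is $\kappa$-normalized, $f\in C_b^\infty(\R^N)$ and $u(t)=G(t,0)f$, then for $t\in[0,1]$
\[
\|Du(t)\|_\infty+\Big\|\int_0^tG(t,s)\big(\mu^{3/4}|D_0^2u|\big)(s)\,ds\Big\|_\infty\le C\|f\|_{C^1_b(\R^N)} .
\]
\end{prop}

\begin{proof}
We may assume that $\|f\|_{C^1_b(\R^N)}\le1$. With $v$ and $\rho$ as in Lemma \ref{spde}, we set
\begin{gather*}
\xi=D_0v,\qquad H=D_0^2v,\qquad\zeta=D\rho,\qquad a=(1+\rho^4|\xi|^2)^{1/2},\\
\mathcal E=\mu\rho^{-4}(a^2+|\zeta|^4)=\mu|\xi|^2+\mu\rho^{-4}+\mu\rho^{-4}|\zeta|^4 .
\end{gather*}

{\em Step 1.} Suppose that the components of $Y=(Y^b)$ belong to $\mathscr S$ and satisfy
\[
dY^b=(\A Y^b+\gamma^b)\,dt+\sqrt2\langle\sigma D_0Y^b+h^b,dW\rangle .
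\]
Let $\Psi$ be smooth, with derivatives of polynomial growth on the range of $Y$. For $i\le p_0$, let $h_i$ and $k_i$ be the vectors with components $(h^b)_i$ and $(\sigma h^b)_i$. It\^o's formula and the identity $Q=\sigma^2+\mu I$ give $(D_t-\A)\E\Psi(Y)=\E\LL[\Psi]$, where
\begin{equation}\label{ito}
\LL[\Psi]=\Psi'\gamma+\sum_{i=1}^{p_0}\big\{-\mu\Psi''(\partial_iY,\partial_iY)+2\Psi''(\partial_iY,k_i)+\Psi''(h_i,h_i)\big\}.
\end{equation}
If $\Psi$ is convex, the Cauchy--Schwarz inequality bounds the term in braces by
\begin{equation}\label{convex}
-\tfrac12\mu\Psi''(\partial_iY,\partial_iY)+2\mu^{-1}\Psi''(k_i,k_i)+\Psi''(h_i,h_i).
\end{equation}

The components of $Y$ will be chosen among $v$, $\rho$ and their first-order derivatives. For $v$ and $\rho$ we have $h^b=0$. Differentiating \eqref{v}, we find for $Y^b=\partial_lv$
\[
h^b=(\partial_l\sigma)\xi,\qquad\gamma^b=\Tr((\partial_lQ)H)+\langle\partial_lF,\xi\rangle+(B^*Dv)_l .
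\]
Hence, by \eqref{coef},
\begin{equation}\label{hk}
\begin{gathered}
|h^b|\le C\kappa\mu^{1/4}|\xi|,\qquad|\sigma h^b|\le C\kappa\mu^{3/4}|\xi|,\\
|\gamma^b|\le C\kappa\mu^{3/4}|H|+C\kappa\mu^{1/2}|\xi|+C|Dv| .
\end{gathered}
\end{equation}
The same holds for $Y^b=\partial_l\rho$, with $\rho$ in place of $v$, except that $\gamma^b$ contains the additional terms $\rho^{-1}\partial_l\mu-(\mu\rho^{-2}+3\rho^2)\zeta_l$.

{\em Step 2.} Let $\chi=\rho^{-2}|\zeta|^4$. We claim that, for small $\kappa$,
\begin{equation}\label{budget}
\LL[v^2+\rho^{-2}+\chi]\le3+C\chi-\mathcal E .
\end{equation}
By \eqref{ito}, $\LL[v^2]=-2\mu|\xi|^2$ and $\LL[\rho^{-2}]\le2-2\mu\rho^{-4}$. As a function of $(\zeta,\rho)$, $\chi$ is convex. Indeed, its second derivative in the direction $(z,\tau)$ is
\[
\rho^{-2}\big(4|\zeta|^2|z|^2+8\langle\zeta,z\rangle^2\big)-16\rho^{-3}|\zeta|^2\langle\zeta,z\rangle\tau+6\rho^{-4}|\zeta|^4\tau^2\ \ge\ \tfrac43\rho^{-2}|\zeta|^2|z|^2,
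\]
as one sees by minimizing over $\tau$. Thus \eqref{ito}--\eqref{hk} yield
\begin{align*}
\LL[\chi]\le{}&-(6\mu\rho^{-2}+10\rho^2)\chi-\tfrac23\mu\rho^{-2}|\zeta|^2|D_0\zeta|^2+C\kappa\mu^{1/2}\chi+C\chi\\
&+C\kappa\mu^{3/4}\rho^{-2}|\zeta|^3|D_0\zeta|+C\kappa\mu^{3/4}\rho^{-3}|\zeta|^3 .
\end{align*}
By Young's inequality, the first term in the second line does not exceed $\frac23\mu\rho^{-2}|\zeta|^2|D_0\zeta|^2+C\kappa^2\mu^{1/2}\chi$. The last term equals $C\kappa(\mu\rho^{-2}\chi)^{3/4}$, which is at most $C\kappa(1+\mu\rho^{-2}\chi)$. Since $2\mu^{1/2}\le\mu\rho^{-2}+\rho^2$, for small $\kappa$ we obtain $\LL[\chi]\le1+C\chi-\mu\rho^{-4}|\zeta|^4$. This proves \eqref{budget}.

{\em Step 3.} Let $\Lambda=(1+|Dv|^2)^{1/2}$. This is a convex function of $Dv$, with $|\Lambda'|\le1$ and $\Lambda''\le\Lambda^{-1}I$. By \eqref{convex} and \eqref{hk}, the sum in \eqref{ito} is at most $C\mu^{1/2}|\xi|\le C\mathcal E^{1/2}$. Therefore
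\begin{equation}\label{Lam}
\LL[\Lambda]\le C\kappa\mu^{3/4}|H|+C(\mathcal E+\Lambda).
\end{equation}

{\em Step 4.} We introduce the function that controls $H$. Put $y=\rho^2\xi$, so that $a=(1+|y|^2)^{1/2}$, and define
\[
\varphi(y)=a-a^{2/3}\ge0,\qquad\phi(\xi,\rho)=\rho^{-2}\varphi(\rho^2\xi).
\]
A direct computation gives $\varphi'=(1-\frac23a^{-1/3})a^{-1}y$ and
\begin{gather*}
\varphi''=(1-\tfrac23a^{-1/3})a^{-1}(I-a^{-2}y\otimes y)+\tfrac29a^{-10/3}y\otimes y,\\
\varphi_0:=\varphi-\langle y,\varphi'\rangle=-\tfrac13a^{2/3}+a^{-1}-\tfrac23a^{-4/3}.
\end{gather*}
Hence $\frac29a^{-4/3}I\le\varphi''\le a^{-1}I$, $|\varphi''y|\le2a^{-1/3}$ and $0\le\varphi_0+\frac13a^{2/3}\le1$. It follows that
\begin{gather*}
|\phi_\xi|\le1,\qquad\phi_\rho=-2\rho^{-3}\varphi_0,\qquad\tfrac29\rho^2a^{-4/3}I\le\phi_{\xi\xi}\le\rho^2a^{-1}I,\\
|\phi_{\xi\rho}|\le C\rho^{-1}a^{-1/3},\qquad|\phi_{\rho\rho}|\le C\rho^{-4}a^{2/3}.
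\end{gather*}
Set $\mathcal D=\mu\rho^2a^{-4/3}|H|^2$ and $Y=(\xi,\rho)$. We estimate the terms of $\LL[\phi]$ by means of \eqref{hk} and of the inequalities
\[
\rho^2|\xi|\le a,\qquad a^{2/3}|\zeta|^2\le a^2+|\zeta|^4,\qquad a^{2/3}|\zeta|\le(a^2+|\zeta|^4)^{3/4}.
\]
Writing $\gamma^\xi$ for the part of $\gamma$ that corresponds to $\xi$, we get
\begin{align*}
\langle\phi_\xi,\gamma^\xi\rangle&\le C\kappa\mu^{3/4}|H|+C\mathcal E^{1/2}+C\Lambda,\\
\phi_\rho\,(\mu\rho^{-1}-\rho^3)&=2\varphi_0-2\mu\rho^{-4}\varphi_0\le2-\tfrac23a^{2/3}+\mathcal E,\\
-\mu\sum_i\phi''(\partial_iY,\partial_iY)&\le-\tfrac29\mathcal D+C\mu\rho^{-1}a^{-1/3}|H||\zeta|+C\mu\rho^{-4}a^{2/3}|\zeta|^2\\
&\le-\tfrac19\mathcal D+C\mathcal E,\\
2\sum_i\phi''(\partial_iY,k_i)&\le C\kappa\mu^{3/4}|\xi|\big(\rho^2a^{-1}|H|+\rho^{-1}a^{-1/3}|\zeta|\big)\\
&\le C\kappa\mu^{3/4}|H|+C\mathcal E^{3/4},\\
\sum_i\phi''(h_i,h_i)&\le C\mu^{1/2}\rho^2a^{-1}|\xi|^2\le C\mathcal E^{1/2}.
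\end{align*}
The two negative terms control $\mu^{3/4}|H|$, because
\[
\mu^{3/4}|H|=\mathcal D^{1/2}(\mu\rho^{-4}a^2)^{1/4}a^{1/6}\le\tfrac12\mathcal D+\tfrac14\mathcal E+\tfrac14a^{2/3}.
\]
Since $\Lambda\ge1$, we conclude that
\begin{equation}\label{phi}
\LL[\phi]\le-(\tfrac29-C\kappa)\mu^{3/4}|H|+C(\mathcal E+\Lambda).
\end{equation}

{\em Step 5.} For small $\kappa$, \eqref{Lam} and \eqref{phi} give $\LL[\phi+\Lambda]\le-\frac19\mu^{3/4}|H|+C_1(\mathcal E+\Lambda)$. The deterministic function
\[
\Phi=\E\big[\phi+\Lambda+C_1(v^2+\rho^{-2}+\chi)\big]\ge1
\]
belongs to $\mathscr R$, and so does $(D_t-\A)\Phi$. Moreover, $\Phi(0)\le C$ and, by \eqref{budget},
\[
(D_t-\A)\Phi\le C_2\Phi-\tfrac19\mu^{3/4}\E|H| .
\]
Applying \eqref{duh} to $e^{-C_2t}\Phi$, we obtain
\[
e^{-C_2t}\Phi(t)+\frac19\int_0^te^{-C_2s}G(t,s)\big(\mu^{3/4}\E|H|\big)(s)\,ds\le C .
\]
As $u=\E v$, we have $|Du|\le\Phi$ and $|D_0^2u|\le\E|H|$. The assertion follows.
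\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
{\em Step 1.} Let $u(t)=G(t,0)f$. We prove that
\begin{equation}\label{contr}
\|Du(1)\|_\infty\le C\kappa\|Df\|_\infty+C\|f\|_\infty .
\end{equation}
Write $\mathcal U\psi=\int_0^1G(1,s)\psi(s)\,ds$. Since $(D_t-\A)u^2\le-2\mu|D_0u|^2$, we have $\mathcal U(\mu|D_0u|^2)\le\|f\|^2_\infty$. By the Cauchy--Schwarz inequality, $\mathcal U(\mu^{1/2}|D_0u|)\le\|f\|_\infty$.

Let $\Pi$ be the orthogonal projection onto the block $x_0$. Hypothesis \ref{H}(i) implies the Kalman condition, so the matrix $M=\int_0^1e^{-sB}\Pi e^{-sB^*}ds$ is invertible. By compactness of the set of drift matrices, $\|M^{-1}\|\le C$. Given a unit vector $e\in\R^N$, the function
\[
J(t)=\int_0^te^{-(t-s)B}\Pi e^{-(1-s)B^*}M^{-1}e\,ds
\]
satisfies $J(0)=0$, $J(1)=e$ and $|J|+|J'|\le C$ in $[0,1]$. Further, $J'+BJ$ lies in the range of $\Pi$. The function $w=\langle J,Du\rangle$ vanishes at $t=0$, and
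\[
(D_t-\A)w=\langle J'+BJ,Du\rangle+\sum_{l=1}^NJ_l\big(\Tr((\partial_lQ)D_0^2u)+\langle\partial_lF,D_0u\rangle\big).
\]
Hence $|\langle e,Du(1)\rangle|\le C\,\mathcal U(\mu^{1/2}|D_0u|)+C\kappa\,\mathcal U(\mu^{3/4}|D_0^2u|)$, and \eqref{contr} follows from Proposition \ref{key}.

{\em Step 2.} Now let $u(t)=G(t,s)f$ and $m(\eta,t)=\sum_j\eta^{2j+1}\|D_ju(t)\|_\infty$. Rescaling \eqref{contr} and Proposition \ref{key} by \eqref{scal}, we get, for $\eta\le1$ and $\tau\ge s$,
\begin{align*}
m(\eta,\tau+\eta^2)&\le C\kappa\,m(\eta,\tau)+C\|f\|_\infty,\\
m(\eta,t)&\le Cm(\eta,\tau)+C\|f\|_\infty,\qquad t\in[\tau,\tau+\eta^2].
\end{align*}
Set $\eta_k=2^{k/2}\ve$ and $t_k=s+\eta_k^2-\ve^2$, so that $t_{k+1}=t_k+\eta_k^2$. Since $m(\eta_{k+1},\cdot)\le2^{r+1}m(\eta_k,\cdot)$, we can fix $\kappa_0$ so small that
\[
m(\eta_{k+1},t_{k+1})\le\tfrac12m(\eta_k,t_k)+C\|f\|_\infty\qquad\text{whenever }\eta_k\le1 .
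\]
Given $t$, choose $k\ge0$ with $t_k\le t<t_{k+1}$. Then $\eta_k^2\le\ve^2+t-s\le2\eta_k^2$, and in particular $\eta_k\le1$. By iteration, $m(\eta_k,t)\le Cm(\ve,s)+C\|f\|_\infty$, which gives \eqref{gradest}.
\end{proof}

\section{Schauder estimates}\label{sec4}

We can now state our main results.

\begin{theorem}\label{main1}
Assume Hypotheses \ref{H}, with coefficients independent of $t$, and let $\lambda>0$. For every $f\in\CC^\theta(\R^N)$, equation \eqref{ell} has a solution $u\in\CC^{2+\theta}(\R^N)$ such that
\[
\|u\|_{2+\theta}\le C\|f\|_\theta .
\]
The constant depends only on $B$, $p_0,\ldots,p_r$, $\theta$, $\nu_0$, $K$ and $\lambda$. Under Hypothesis \ref{Ly} the solution is unique.
\end{theorem}

\begin{theorem}\label{main2}
Assume Hypotheses \ref{H}. Let $f\in\CC^{2+\theta}(\R^N)$, and let $g$ be a Borel function with $\sup_{t\in[0,T]}\|g(t)\|_\theta<+\infty$. Then problem \eqref{par} has a solution $u$ such that
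\[
\sup_{t\in[0,T]}\|u(t)\|_{2+\theta}\le C\Big(\|f\|_{2+\theta}+\sup_{t\in[0,T]}\|g(t)\|_\theta\Big).
\]
The constant depends only on $B$, $p_0,\ldots,p_r$, $\theta$, $\nu_0$, $K$ and $T$. Under Hypothesis \ref{Ly} the solution is unique.
\end{theorem}

We first prove two a priori estimates. In both, $f\in C^\infty_b(\R^N)$, $g\in\mathscr R$, $u$ is given by \eqref{duh}, and $\mathcal N=\|f\|_{2+\theta}+\sup_t\|g(t)\|_\theta$.

\begin{prop}\label{ap1}
If $\A$ is $\kappa_0$-normalized and $T\le1/2$, then $\sup_t\|u(t)\|_{2+\theta}\le C\mathcal N$.
\end{prop}

\begin{proof}
{\em Step 1.} Clearly $\|u\|_\infty\le\mathcal N$. We show that
\begin{equation}\label{xj}
[u(t)]_j\le C\mathcal N,\qquad j=1,\ldots,r.
\end{equation}
Write $u=\sum_ku_k$, where $u_k$ is the solution with data $S_kf$ and $S_kg$, and put $\ve_k=2^{-k}$. Let $h$ be a vector in the block $x_j$, with $|h|=\ve^{2j+1}\le1$. By Lemma \ref{spaces}(i) and Theorem \ref{grad}, applied with the parameter $\ve_k$,
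\begin{align*}
|u_k(t,x+h)-u_k(t,x)|\le{}&C\mathcal N\ve_k^{2+\theta}\min\{1,(\ve/\ve_k)^{2j+1}\}\\
&+C\mathcal N\ve_k^\theta\int_0^{+\infty}\min\big\{1,\ve^{2j+1}(\ve_k^2+\tau)^{-j-\frac12}\big\}\,d\tau .
\end{align*}
The right-hand side is at most $C\mathcal N\ve_k^\theta\ve^2$ if $\ve_k\le\ve$, and at most $C\mathcal N\ve^{2j+1}\ve_k^{1+\theta-2j}$ if $\ve_k>\ve$. Since $1+\theta<2j$, the sum over $k$ does not exceed $C\mathcal N\ve^{2+\theta}$. This proves \eqref{xj}.

{\em Step 2.} Let $D^\alpha$ be a third-order derivative with respect to $x_0$. For $s\in]0,1]$ set
\[
P_s=s^{\frac{1-\theta}2}D^\alpha\Gamma_s,\qquad w(t,x,s)=(P_s*u(t))(x).
\]
Since $u\in\mathscr R$, the function $w$ is bounded and tends to $0$ uniformly as $s\to0$. Put $\mathcal N'=\mathcal N+\|D_0u\|_\infty+\|D_0^2u\|_\infty$. We claim that
\begin{equation}\label{two}
|D_tw-\A w|\le\frac{C\mu\mathcal N'}s,\qquad\Big|D_sw-\frac{1-\theta}{2s}w-\Delta_0w\Big|\le\frac{C\mathcal N}s .
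\end{equation}

The expression in the second inequality equals $\sum_{j\ge1}(2j+1)s^{2j}\Delta_jP_s*u$. The kernel $\Delta_jP_s$ has zero integral in $z_j$, so the bound follows from \eqref{xj} by scaling. As for the first inequality, omitting the variable $t$, we have
\begin{align*}
D_tw-\A w=P_s*g+\int_{\R^N}P_s(z)\Big\{&\Tr\big((Q(x-z)-Q(x))D_0^2u(x-z)\big)\\
&+\langle F(x-z)-F(x),D_0u(x-z)\rangle\\
&-\langle Bz,Du(x-z)\rangle\Big\}\,dz .
\end{align*}
Since $P_s$ has zero integral in $z_0$, $|P_s*g|\le C\mathcal N/s$. By \eqref{coef}, $\mu^{1/4}$ is Lipschitz continuous with constant $C$. Therefore
\[
|Q(x-z)-Q(x)|+|F(x-z)-F(x)|\le C\mu(x)|z|(1+|z|)^3 .
\]
Moreover, $\int|P_s(z)||z|(1+|z|)^3dz\le C/s$. This takes care of the terms with $Q$ and $F$, and of the part of the last term that contains $D_0u$. The remaining terms are
\[
\int P_s(z)\langle B_{ji}z_i,D_ju(x-z)\rangle\,dz=\int\operatorname{div}_{z_j}\big(P_s(z)B_{ji}z_i\big)\,u(x-z)\,dz,
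\]
with $j\ge1$ and $i\ge j-1$. The last kernel has zero integral in $z_j$. By \eqref{xj} and scaling, such a term is bounded by $Cs^{i-j}\mathcal N\le C\mathcal N/s$. Thus \eqref{two} holds.

{\em Step 3.} Suppose that $\sup w>0$. For small $\eta>0$, the function $w-\eta|x|^2$ has a maximum point $(t_\eta,x_\eta,s_\eta)$ with $s_\eta>0$. As $\eta\to0$, we have $w(t_\eta,x_\eta,s_\eta)\to\sup w$ and $\eta|x_\eta|^2\to0$. If $t_\eta=0$ or $s_\eta=1$, then $w\le C\mathcal N$ at this point. Otherwise, at this point,
\[
D_tw\ge0,\qquad D_sw=0,\qquad Dw=2\eta x_\eta,\qquad D_0^2w\le2\eta I .
\]
Since $Q-\mu I\ge0$ and $Q,F$ are bounded, it follows that $\A w\le\mu\Delta_0w+o(1)$ as $\eta\to0$. Then \eqref{two} gives
\[
0\le D_tw\le\frac\mu{s_\eta}\Big(C\mathcal N'-\frac{1-\theta}2w\Big)+o(1).
\]
As $\mu/s_\eta\ge1$, we obtain $\sup w\le C\mathcal N'$. The same argument applies to $-w$. By Lemma \ref{spaces}(ii) and \eqref{xj}, $\sup_t\|u(t)\|_{2+\theta}\le C\mathcal N'$, and \eqref{interp} allows us to replace $\mathcal N'$ by $\mathcal N$.
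\end{proof}

\begin{prop}\label{ap2}
Suppose that $Q',Q'',F',F''\in C_b^\infty(\R^{1+N})$ satisfy Hypotheses \ref{H} for all $t\in\R$. Then
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\|u(t)\|_{2+\theta}\le C(\mathcal N+\|u\|_\infty),
\end{equation}
where $C$ depends only on $B$, $p_0,\ldots,p_r$, $\theta$, $\nu_0$ and $K$, and not on $T$.
\end{prop}

\begin{proof}
An isotropic dilation of $x$ leaves $B$ unchanged and allows us to assume that $\nu\ge4p_0$. The change of variables \eqref{scal} then replaces $K$ by $\ve^\theta K$. Thus we may assume that $K$ is as small as we please, the drift matrix being one of the $B^\ve$.

Let $\vartheta\ge0$ be a smooth function on $\R^N$ with integral one, supported in $\{z:d(z,0)\le1\}$. Let $\bar\A$ be the operator with coefficients $\bar Q=Q'+\vartheta*Q''$ and $\bar F=F'+\vartheta*F''$. We have
\[
\|Q(t)-\bar Q(t)\|_\theta+\|F(t)-\bar F(t)\|_\theta+|D\vartheta*Q''|+|D\vartheta*F''|\le CK .
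\]
Hence, for small $K$, $\lambda_{\min}(\bar Q)\ge\nu/2$ and $\bar\A$ is $\kappa_0$-normalized. By Lemma \ref{spaces}(ii), $\|(\A-\bar\A)u(t)\|_\theta\le CK\|u(t)\|_{2+\theta}$. We apply Proposition \ref{ap1} to $\bar\A$ and absorb this term, taking $K$ smaller if necessary. Thus the conclusion of Proposition \ref{ap1} holds for $\A$ on any time interval of length at most $1/2$.

This proves \eqref{apriori} for $t\le1/2$. For $t>1/2$ we apply the same estimate on $[t-\frac12,t]$ to the function $\tau\mapsto(\tau-t+\frac12)u(\tau)$. We find $\|u(t)\|_{2+\theta}\le C\mathcal N+C\sup_\tau\|u(\tau)\|_\theta$, and we conclude by \eqref{interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Uniqueness follows from Proposition \ref{max}(ii). To prove existence, we extend the coefficients and $g$ to $t\notin[0,T]$ by their values at $t=0$. Let $\pi_n$ be the map that truncates each coordinate of $x$ at $\pm n$. It increases neither the Euclidean distance nor $d$, and $\nu(t,\cdot)$ is continuous. Hence the coefficients composed with $\pi_n$ are bounded and satisfy Hypotheses \ref{H}, with $K$ multiplied at most by a dimensional constant.

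Next we convolve them in $(t,x)$ with a non-negative mollifier of radius $1/n$. Hypotheses \ref{H} are preserved by Jensen's inequality, because $\lambda_{\min}$ is concave and the functions $\nu\mapsto\nu^{3/4}$, $\nu\mapsto\nu^{1/2}$ are concave and increasing. We obtain operators $\A_n$ to which Proposition \ref{ap2} applies with a constant independent of $n$. Their coefficients are locally bounded, uniformly in $n$, and converge to $Q$ and $F$ in $L^1_{\rm loc}$.

Let $f_n$ and $g_n$ be mollifications of $f$ and $g$, and let $u_n$ be the corresponding solutions. Since $\|u_n\|_\infty\le\|f\|_\infty+T\|g\|_\infty$, \eqref{apriori} shows that $u_n$ satisfies the estimate in the statement, uniformly in $n$. By the equation, the time derivative of $u_n(t,e^{-tB}x)$ is locally bounded, uniformly in $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $[0,T]\times\R^N$ to a function $u$. By interpolation in $x_0$, $D_0u_n$ and $D_0^2u_n$ converge locally uniformly as well. We can therefore pass to the limit both in the equation and in the estimate.
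\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Uniqueness follows again from Proposition \ref{max}(ii). Let $\A_n$ and $f_n$ be as above, and let $G_n$ be the evolution operator of $\A_n$, which is now autonomous. The function $v_n(t)=\int_0^te^{-\lambda s}G_n(s,0)f_n\,ds$ satisfies
\[
D_tv_n=\A_nv_n-\lambda v_n+f_n,\qquad v_n(0)=0,
\]
together with $\lambda\|v_n\|_\infty\le\|f\|_\infty$ and $\|D_tv_n(t)\|_\infty\le e^{-\lambda t}\|f\|_\infty$. Apply \eqref{apriori} on $[0,n]$ with $g=f_n-\lambda v_n$, and then \eqref{interp}. We get $\|v_n(n)\|_{2+\theta}\le C\|f\|_\theta$, with $C$ independent of $n$. Moreover, $(\lambda-\A_n)v_n(n)\to f$ uniformly. As before, a subsequence of $v_n(n)$ converges to a solution with the required properties.
\end{proof}

\section{Sharpness of the growth conditions}\label{sec5}

In this section $N=2$ and $p_0=p_1=1$. We write $(x,y)$ for $(x_0,x_1)$ and consider
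\begin{equation}\label{kol}
\A=q(x,y)D_{xx}+F(x,y)D_x+xD_y .
\end{equation}

\begin{theorem}\label{sharp}
Let $\omega:[1,+\infty[\to[1,+\infty[$ be any function that diverges at $+\infty$. In each of the cases
\begin{enumerate}[\rm(a)]
\item $|Dq|\le4\omega(q)q^{3/4}$ and $F=0$,
\item $|Dq|\le1$ and $|DF|\le\omega(q)q^{1/2}$,
\end{enumerate}
there exist smooth functions $q\ge1$ and $F$, satisfying these conditions and $q+|F|\le1+|y|$, with the following property. For every $\theta\in]0,1[$ there is $f\in C^\theta_b(\R^2)\subset\CC^\theta(\R^2)$ such that the equation $u-\A u=f$ has no solution in $\CC^{2+\theta}(\R^2)$.
\end{theorem}

\begin{proof}
{\em Step 1.} We introduce a sequence of model operators. For $n\ge1$, choose $L=L_n\ge1$ such that $\omega(s)\ge3n^2$ for $s\ge L^2$. In case (a) we set $F_n=0$ and
\[
q_n=n^4(L^2+x^2)^2,\qquad\psi_n=\frac{\arctan(x/L)}{2n^4L},\qquad\phi_n=\frac{x\arctan(x/L)}{2n^4L^3}.
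\]
In case (b) we set
\[
q_n=L^2,\qquad F_n=-2n^2Lx,\qquad\psi_n=\frac x{2n^2L},\qquad\phi_n=\frac{x^2}{2L^2}.
\]
Let $\A_n$ be the corresponding operator \eqref{kol}, and let $Z_n=y+\psi_n(x)$. In both cases
\[
\A_nZ_n=0,\qquad q_n(\psi_n')^2=\frac1{4n^4},\qquad\A_n\phi_n\le1 .
\]
Hence the functions $U_n=\cos(2n^2Z_n)$ and $V_n=2+\phi_n+Z_n^2$ satisfy
\begin{equation}\label{model}
U_n-\A_nU_n=2U_n,\qquad V_n-\A_nV_n\ge0,\qquad\|U_n\|_{C^\theta_b(\R^2)}\le Cn^{2\theta}.
\end{equation}
Since $V_n$ diverges at infinity, there is a disk $\Omega_n$, centered at the origin and of radius $R_n\ge2$, such that $V_n\ge30$ on $\partial\Omega_n$.

{\em Step 2.} We glue the models together. Let $\tau_n$ be a smooth bounded function with $|\tau_n'|\le1$ and $\tau_n(x)=x$ for $|x|\le R_n$. Let $\alpha_n,\beta_n\in C^\infty_c(\R^2)$ take values in $[0,1]$, with $\alpha_n=1$ in $\Omega_n$ and $\beta_n=1$ on the support of $\alpha_n$. Their gradients can be taken as small as we wish. Define $\tilde q_n$ and $\tilde F_n$ by
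\begin{align*}
\text{(a)}&\quad\tilde q_n^{1/4}=1+(nL-1)\beta_n+n\alpha_n\big(\sqrt{L^2+\tau_n(x)^2}-L\big),\qquad\tilde F_n=0;\\
\text{(b)}&\quad\tilde q_n=1+(L^2-1)\beta_n,\qquad\tilde F_n=-2n^2L\,\alpha_n\tau_n(x).
\end{align*}
These functions agree with $q_n,F_n$ in $\Omega_n$ and with $1,0$ outside a compact set. On the support of $\alpha_n$ we have $\tilde q_n\ge L^2$, so that $\omega(\tilde q_n)\ge3n^2$ there. We take the gradients of the cut-off functions so small that the following bounds hold. In case (a), $|D\tilde q_n^{1/4}|\le n+1$ on the support of $\alpha_n$ and $|D\tilde q_n^{1/4}|\le1$ elsewhere. In case (b), $|D\tilde q_n|\le1$ and $|D\tilde F_n|\le3n^2L$. Thus $\tilde q_n$ and $\tilde F_n$ satisfy (a) or (b), respectively.

Translations in $y$ commute with $xD_y$. We translate all the objects with index $n$ by $(0,y_n)$, keeping their names, and we set
\[
q=1+\sum_n(\tilde q_n-1),\qquad F=\sum_n\tilde F_n .
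\]
If $y_n$ increases fast enough, the supports of the $\beta_n$ are disjoint and locally finite, and $q+|F|\le1+|y|$. In particular, Hypothesis \ref{Ly} holds. Moreover, $\A=\A_n$ in $\Omega_n$.

{\em Step 3.} Suppose that the equation has a solution $u\in\CC^{2+\theta}(\R^2)$ for every $f\in C_b^\theta(\R^2)$. By Proposition \ref{max}(ii), $u$ is unique and $\|u\|_\infty\le\|f\|_\infty$. The closed graph theorem then gives $\|u\|_{2+\theta}\le C\|f\|_{C^\theta_b(\R^2)}$.

Let $u_n$ be the solution for $f=2U_n$, so that $|u_n-U_n|\le3$. By \eqref{model}, each of the functions $w=\pm(u_n-U_n)-V_n/10$ satisfies $w-\A w\le0$ in $\Omega_n$ and $w\le0$ on $\partial\Omega_n$. Proposition \ref{max}(i), applied to $e^tw$, yields $w\le0$ in $\Omega_n$.

At the points $(0,y_n)$ and $(0,y_n+\pi/(2n^2))$ we have $V_n<5$, while $U_n$ equals $1$ and $-1$, respectively. So the values of $u_n$ at these points differ by at least $1$. Consequently
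\[
(2n^2/\pi)^{(2+\theta)/3}\le\|u_n\|_{2+\theta}\le Cn^{2\theta},\qquad n\ge1 .
\]
This is impossible, since $(2+\theta)/3>\theta$.
\end{proof}

\appendix
\section{Technical results}\label{app}

\begin{proof}[Proof of Lemma \ref{spaces}]
(i) Choose $\vartheta_j\in C^\infty_c(\R^{p_j})$ with integral one, such that the first and second moments of $\vartheta_0$ vanish. Let $M_k$ be the convolution with $\prod_j\vartheta_j(x_j)$, dilated by $\delta_{2^{-k}}$ and normalized to have integral one. Taylor's formula, applied to one block at a time, gives $\|\psi-M_k\psi\|_\infty\le C2^{-k\beta}\|\psi\|_\beta$. Moreover, $\|D_jM_k\psi\|_\infty\le C2^{k(2j+1)}\|\psi\|_\infty$. It suffices to take $S_1=M_1$ and, for $k\ge2$,
\[
S_k=M_k-M_{k-1}=M_k(I-M_{k-1})-M_{k-1}(I-M_k).
\]

(ii) Denote by $\mathcal M$ the quantity in the statement. Since $D_0\Gamma_s$ has zero integral in $z_0$, we have $\mathcal M\le C\|\psi\|_{2+\theta}$. Conversely, set
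\[
\psi_s=sD_s\Gamma_s*D_0^2\psi=\sum_{j=0}^r(2j+1)s^{2j+1}\Delta_jD_0^2\Gamma_s*\psi .
\]
We can write $\Gamma_s$ as the convolution of $\Gamma_{s/2}$ with a Gaussian of comparable variances. We use the bound on $D_0^3\Gamma_{s/2}*\psi$ for the term with $j=0$, and the seminorms $[\psi]_j$ for the others. This gives, for $s\le1$ and $i=0,\ldots,r$,
\[
\|\psi_s\|_\infty+s^{i+\frac12}\|D_i\psi_s\|_\infty\le C\mathcal Ms^{\theta/2}.
\]
Now $D_0^2\psi=D_0^2\Gamma_1*\psi-\int_0^1\psi_s\,ds/s$, so that $\|D_0^2\psi\|_\infty\le C\mathcal M$. For $h$ in the block $x_i$, we split the integral at $s^{i+1/2}=|h|$ and find that the increment of $D_0^2\psi$ along $h$ is at most $C\mathcal M|h|^{\theta/(2i+1)}$. Hence $\|D_0^2\psi\|_\theta\le C\mathcal M$. The bounds for $D_0\psi$ follow by interpolation in $x_0$, applied to $\psi$ and to its increments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{max}]
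(i) Let $\vartheta_\delta\ge0$ be a standard mollifier in $(t,x)$. Set $w_\delta=\vartheta_\delta*w$, and let $\A_\delta$ be the operator with coefficients $\vartheta_\delta*Q$ and $\vartheta_\delta*F$. We have
\[
\langle Bx,Dw_\delta\rangle-\vartheta_\delta*\langle Bx,Dw\rangle=\operatorname{div}_z(\vartheta_\delta Bz)*w .
\]
The kernel on the right has zero integral, bounded $L^1$-norm and shrinking support. Hence this expression tends to $0$ locally uniformly. So does $\Tr((\vartheta_\delta*Q)D_0^2w_\delta)-\vartheta_\delta*\Tr(QD_0^2w)$, because $D_0^2w$ is continuous and $Q$ is locally bounded. The term with $F$ is handled in the same way.

Therefore $D_tw_\delta-\A_\delta w_\delta\le o(1)$, uniformly on any cylinder compactly contained in $]0,T[\times\Omega$. We apply the classical weak maximum principle there, let $\delta\to0$, and then let the cylinder exhaust $]0,T[\times\Omega$.

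(ii) Apply (i), on large balls, to $\pm u-\|f\|_\infty-\int_0^t\|g(s)\|_\infty ds-\eta e^{ct}V$, and let $\eta\to0$. If $u$ solves \eqref{ell}, apply the estimate just proved to $e^{\lambda t}u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spde}]
Let $W'$ be a Brownian motion in $\R^{p_0}$, independent of $W$. For $0\le s\le t\le1$, let $X_s^{t,x}$ solve the backward It\^o equation
\begin{align*}
X_s=x&+\int_s^t\big(BX_\tau+F(\tau,X_\tau)\big)\,d\tau\\
&+\sqrt2\int_s^t\sigma(\tau,X_\tau)\,\hat dW_\tau+\int_s^t\sqrt{2\mu(\tau,X_\tau)}\,\hat dW'_\tau ,
\end{align*}
where vectors of $\R^{p_0}$ are regarded as vectors of the block $x_0$. For a random function $\psi$ we put
\[
\Xi(t,s)\psi(x)=\E[\psi(X^{t,x}_s)\,|\,W],\qquad\|\psi\|_{k,q}=\sum_{|\alpha|\le k}\sup_x(\E|D^\alpha\psi(x)|^q)^{1/q}.
\]

The coefficients of the equation are smooth, with bounded derivatives of all orders $\ge1$. We may thus use two classical facts about stochastic flows (see \cite{KR,Ku}, and \cite[Section 2]{LM} for random initial values). First, $X_s^{t,x}$ is smooth in $x$, and its derivatives of order $\ge1$ have moments of all orders, bounded uniformly in $s,t,x$. Second, suppose that $\psi$ is smooth, measurable with respect to $(W_\tau)_{\tau\le s}$, and that all the norms $\|\psi\|_{k,q}$ are finite. Then $\Xi(\cdot,s)\psi$ is a classical solution to the equation in \eqref{v} on $[s,1]$, with initial value $\psi$. Since $X^{t,\cdot}_s$ is independent of such a $\psi$, the chain rule gives
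\begin{equation}\label{mom}
\|\Xi(t,s)\psi\|_{k,q}\le C_{k,q}\|\psi\|_{k,q}.
\end{equation}
In this proof the constants may depend on $\A$. Thus $v(t)=\Xi(t,0)f$ belongs to $\mathscr S$ and solves \eqref{v}. Taking expectations in \eqref{v}, we see that $\E v(t)=G(t,0)f$.

To construct $\rho$, set $\bar\rho=\sup\mu^{1/4}$. Choose $\lambda>0$ such that $R(t,x,z)=\lambda z+\mu(t,x)z^{-1}-z^3$ is increasing in $z\in[1,\bar\rho]$. Then $\lambda\le R\le\lambda\bar\rho$ for such $z$. Define $\rho_0=1$ and
\[
\rho_{n+1}(t)=e^{-\lambda t}+\int_0^te^{-\lambda(t-s)}\,\Xi(t,s)R(s,\cdot,\rho_n(s))\,ds .
\]
Since $\Xi(t,s)$ is an average, we have $1\le\rho_n\le\bar\rho$ and $|\rho_{n+1}-\rho_n|\le C^{n+1}/n!$. Hence $\rho_n$ converges uniformly to a field $\rho$. By \eqref{mom}, the chain rule and H\"older's inequality,
\[
\|\rho_{n+1}(t)\|_{k,q}\le C+C\int_0^t\big(\|\rho_n(s)\|_{k,q}+\|\rho_n(s)\|_{k-1,kq}^k\big)\,ds,\qquad k\ge1 .
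\]
By induction on $k$ and Gronwall's lemma, all these norms are bounded uniformly in $n$ and $t$. By interpolation, $\rho_n\to\rho$ in all of them, and by the Sobolev embedding $\rho$ has a version in $\mathscr S$. This field satisfies the integral equation above with $\rho$ on both sides. The stochastic Fubini theorem turns that equation into \eqref{rho}. The moment bounds also justify differentiating \eqref{v} and \eqref{rho} with respect to $x$, as was done in Proposition \ref{key}.
\end{proof}

\end{document}
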